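\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\te}{\vartheta}
\newcommand{\ts}{\vartheta_s}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\zz}{\mathbf z}
\newcommand{\FF}{\mathbf F}
\newcommand{\WW}{\mathbf W}
\newcommand{\YY}{\mathbf Y}
\newcommand{\ee}{\boldsymbol\eta}
\newcommand{\mm}{\boldsymbol\mu}
\newcommand{\Hc}{H_\Gamma}
\newcommand{\Vc}{V_\Gamma}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Reg}{\mathcal R}
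\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\TN}{\mathsf T_N}
\newcommand{\dt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Volume and surface processes in thermoviscoelasticity]{A direct existence proof for a model coupling volume and surface processes in thermoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the bulk--surface system of Bonetti, Bonfanti and Rossi for irreversible adhesive contact with nonlocal friction and two temperatures. They construct solutions by regularizing, solving locally in time, and prolonging. We give a shorter proof, based on one sequence of decoupled time-discrete problems that are solvable on the whole time interval. It yields all the conclusions of their theorem, with equality in the energy inequality.

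The statement in the arXiv version of their paper lacks three conditions, which concern steps left unjustified in its proof. We supply them, and show by counterexamples that the statement is false if any one of them is omitted.
\end{abstract}
\maketitle

\section{\bf Introduction}

This paper is concerned with global solutions to a PDE system in which a thermoviscoelastic body interacts with a layer of adhesive on part of its boundary. The system and its existence theory are due to \textsc{Bonetti, Bonfanti and Rossi} \cite{BBR}. Our purpose is to give a short and self-contained proof of their main theorem.

\head{The PDE system.}
The body occupies $\Omega\subset\R^3$ and may touch a rigid support along a flat part $\Gamma$ of $\partial\Omega$. The unknowns are the displacement $\uu$, the bulk and surface temperatures $\te$ and $\ts$, and the adhesion parameter $\chi$. In $\Omega\times(0,T)$ they satisfy
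\[
\dt L(\te)-\dive\dt\uu-\Delta g(\te)=h,\qquad
-\dive\boldsymbol\sigma=\mathbf f,\qquad
\boldsymbol\sigma=K_e\varepsilon(\uu)+K_v\varepsilon(\dt\uu)+\te\mathbf 1,
\]
and on $\Gamma\times(0,T)$
\begin{gather*}
\partial_{\mathbf n}g(\te)=-Q,\qquad \dt\ell(\ts)-\dt\lambda(\chi)-\Delta f(\ts)=Q,\\
\boldsymbol\sigma\mathbf n+\chi\uu+\ee+\fc(d)|\Reg(\ee)|\,\partial\Psi(\dt\uu)\ni\mathbf 0,\qquad \ee\in\partial\Phi(\uu),\\
\dt\chi+\rho(\dt\chi)-\Delta\chi+\beta(\chi)+\gamma'(\chi)\ni-\lambda'(\chi)\ts-\tfrac12|\uu|^2 .
\end{gather*}
Here the thermal gap $d$ and the flux $Q$ are
\begin{equation}\label{Q}
d=\te-\ts,\qquad Q=k(\chi)\,d+\fc'(d)\,|\Reg(\ee)|\,\Psi(\dt\uu).
\end{equation}
The body is clamped on a second part of its boundary, and the remaining boundary conditions are natural ones. The physical case is
\[
L=\ell=\ln,\quad \Phi(\uu)=I_{(-\infty,0]}(\uu\cdot\mathbf n),\quad \Psi(\vv)=|\vv-(\vv\cdot\mathbf n)\mathbf n|,\quad \beta=\partial I_{[0,1]},\quad \rho=\partial I_{(-\infty,0]},
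\]
with $\Reg$ a smoothing operator in the spirit of \textsc{Duvaut} \cite{Duv}.

The model belongs to \textsc{Fr\'emond}'s theory of adhesion \cite{Fre}. Isothermal contact was analyzed in \cite{BBR08} and, with friction, in \cite{BBR12}. The reversible problem with temperatures was solved in \cite{BBR14}. The closest work is \cite{BBR}, and we know of no other proof of its theorem. Time discretization has been used for related contact models based on the internal energy balance \cite{BBR15,BCR}, in decoupled form in \cite{Rou}, and for entropy equations in \cite{CK}.

\head{Analytical difficulties.}
In \cite{BBR} the nonlinearities $L,\ell,\Phi,\beta,\rho$ are replaced by Yosida approximations. The approximate $\chi$ may then be negative, and the energy is no longer bounded from below. This leads to a local fixed point argument, and to a prolongation that must carry the approximating sequences along. The approximate initial data need a separate construction, and two of the estimates need a second regularization to be rigorous. We avoid these steps as follows.
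\begin{enumerate}
\item We do not regularize $\beta$ or $\Phi$. Thus $\chi\ge0$ and the energy estimate is global. The reaction $\ee$ is recovered by a constant projection, with a bound independent of the friction.
\item We continue $L,\ell,f$ with slope one outside compact intervals, and truncate the initial temperatures. This preserves the relation $\ell'f'=1$.
\item We choose the time step after the truncation. The couplings can then be explicit, so that a time step consists of four convex minimizations. Every test function we use is admissible.
\item We prove the energy identity and the $\mathrm{BV}$ regularity of $\te$ for an arbitrary solution. They need not be carried through the limit.
\end{enumerate}
Several ideas are not ours. The choice of test functions follows \cite{BBR}, including the use of $\dt f(\ts)$ together with $(f')^2\le C(1+|f|)$, and the multiplier $1/L'(\te)$. The monotonicity behind the regularity of $\chi$ goes back to \cite{BFL}, and the use of orthogonality to separate contact from friction to \cite{BBR12}. The compactness argument for the temperatures is that of \textsc{Alt and Luckhaus} \cite{AL}.

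\head{The existence result.}
All our comparisons refer to the arXiv text of \cite{BBR} dated January 31, 2014; we have not compared it with the journal version. \emph{As stated there, the theorem is false}, for three independent reasons: the assumptions on $\chi_0$, on the integrability of $\Reg$, and on the pair $(L,\ell)$ are too weak. We prove all of its conclusions under its hypotheses together with Hypothesis~\ref{h:extra}, which has one condition for each of these points. Remark~\ref{r:extra} says how close these conditions are to being necessary.

Section~\ref{s:main} contains the assumptions and the statement. The approximate problem is introduced and solved in Section~\ref{s:app}, estimated in Section~\ref{s:est}, and taken to the limit in Section~\ref{s:lim}. The counterexamples are in the Appendix, which the existence proof does not use.

\section{\bf Main result}\label{s:main}

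\subsection{Setup}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, whose boundary is the union of the closures of disjoint, relatively open sets $\Gamma_{\rm D},\Gamma_{\rm N},\Gamma$. The sets $\Gamma_{\rm D}$ and $\Gamma$ have positive area, and $\Gamma$ is flat with $C^2$ boundary. We set
\[
H=L^2(\Omega),\quad V=H^1(\Omega),\quad \Hc=L^2(\Gamma),\quad \Vc=H^1(\Gamma),\quad
\WW=\{\vv\in H^1(\Omega;\R^3):\vv=\mathbf 0\text{ on }\Gamma_{\rm D}\}.
\]
The space $\YY=H^{1/2}_{00,\Gamma_{\rm D}}(\Gamma;\R^3)$ consists of the traces of $\WW$ on $\Gamma$ and carries the quotient norm. We abbreviate $L^p(\Gamma)$ to $L^p_\Gamma$, $L^p(0,T;X)$ to $L^p(X)$, and similarly for Sobolev spaces in time. We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$ for the integral of a product over $\Omega$ and over $\Gamma$, and $\|\cdot\|$, $\|\cdot\|_\Gamma$ for the $L^2$ norms.

The elasticity and viscosity forms $a,b$ are symmetric, continuous and coercive on $\WW$. The operator $A:\Vc\to\Vc'$ is given by $\langle Av,w\rangle=(\nabla v,\nabla w)_\Gamma$. Its realization in $\Hc$ is the Neumann Laplacian, with domain $D(A)\subset H^2(\Gamma)$.

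We use freely Ehrling's lemma and the trace embedding $V\subset L^4_\Gamma$, which is compact into $L^\sigma_\Gamma$ for $\sigma<4$. In two dimensions we have
\begin{equation}\label{GN}
\|v\|_{L^p_\Gamma}\le C_p\|v\|_\Gamma^{2/p}\|v\|_{\Vc}^{1-2/p}\qquad(2\le p<\infty),
\end{equation}
and, for each $C>0$, the integral $\int_\Gamma e^{C|v|}$ is bounded on bounded subsets of $\Vc$ \cite{Tru}. We also need the following standard results. In the first three, $X$ is a Hilbert space and $\psi:X\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous.
\begin{itemize}
\item[(T1)] \cite[Lemme 3.3]{Bre} If $x\in H^1(X)$, $y\in L^2(X')$ and $y\in\partial\psi(x)$ a.e., then $\psi(x)$ is absolutely continuous on $[0,T]$, with derivative $\langle y,\dt x\rangle$.
\item[(T2)] \cite[Prop.~2.5]{Bre} If $y_n\in\partial\psi(x_n)$, $x_n\wto x$, $y_n\wto y$ and $\limsup\langle y_n,x_n\rangle\le\langle y,x\rangle$, then $y\in\partial\psi(x)$.
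\item[(T3)] \cite[Prop.~2.17]{Bre} Let $B$ be single-valued and maximal monotone in $X$, with $\psi\circ(I+\eps B)^{-1}\le\psi$ for all $\eps>0$. Then $B+\partial\psi$ is maximal monotone, and $\|Bx\|\le\|Bx+y\|$ for $x\in D(B)$, $y\in\partial\psi(x)$.
\item[(T4)] \cite[Thm.~5]{Sim} Let $X_0\Subset X_1\subset X_2$ be Banach spaces and $1\le p\le\infty$. A bounded subset of $L^p(X_0)$ on which $\|x(\cdot+\eps)-x\|_{L^p(0,T-\eps;X_2)}\to0$ uniformly as $\eps\downarrow0$ is relatively compact in $L^p(X_1)$, and in $C([0,T];X_1)$ if $p=\infty$.
\end{itemize}

\subsection{Assumptions}
Hypotheses \ref{h:L}--\ref{h:data} are those of \cite{BBR}, including the normalizations $J(0)=j(0)=0$ and $0\in\rho(0)$ adopted there. We omit only the requirement that $\Psi(\vv)>0$ for $\vv\ne\mathbf 0$, which is not needed and fails in the physical case.

\begin{hypothesis}[The thermal nonlinearities]\label{h:L}
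The functions $L$ and $\ell$ are of class $C^1$ on open intervals $D(L)$ and $D(\ell)$, their graphs are maximal monotone, and $1/L'$, $1/\ell'$ are Lipschitz. Their convex lower semicontinuous primitives $J,j$ satisfy $J(0)=j(0)=0$ and
\begin{equation}\label{coerc}
J^*(L(r))\ge c|r|-C\ \text{ on }D(L),\qquad j^*(\ell(r))\ge c|r|-C\ \text{ on }D(\ell),
\end{equation}
with $c>0$. Moreover, $g\in C^1(\R)$ with $0<c_g\le g'\le C$, and $f(r)=\int_0^r\dd s/\ell'(s)$.
\end{hypothesis}

\begin{hypothesis}[Contact and friction]\label{h:fr}
The function $\Psi:\R^3\to[0,\infty)$ is convex and positively $1$-homogeneous. The function $\Phi:\R^3\to[0,\infty]$ is convex and lower semicontinuous, with $\Phi(\mathbf 0)=0$. Every vector in the range of $\partial\Phi$ is orthogonal to every vector in the range of $\partial\Psi$. For some $\nu>0$, the map $\Reg:L^2(\YY')\to L^\infty(L^{2+\nu}(\Gamma;\R^3))$ takes weakly convergent sequences to strongly convergent ones, and is continuous in this sense.
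\end{hypothesis}

\begin{hypothesis}[The other nonlinearities]\label{h:other}
We have $\beta=\partial\widehat\beta$ and $\rho=\partial\widehat\rho$, where $\widehat\beta$ and $\widehat\rho\ge0$ are proper, convex and lower semicontinuous on $\R$, $\operatorname{dom}\widehat\beta\subset[0,\infty)$ and $0\in\rho(0)$. The function $k\ge0$ is Lipschitz. The function $\fc\in C^1(\R)$ has positive infimum and bounded derivative, and $r\fc'(r)\ge0$. Finally, $\lambda,\gamma\in C^2(\R)$, with $\lambda',\lambda'',\gamma''$ bounded.
\end{hypothesis}

For $\uu\in\YY$ we put $\varphi(\uu)=\int_\Gamma\Phi(\uu)$. The volume force and the traction on $\Gamma_{\rm N}$ are collected in one load $\FF$.

\begin{hypothesis}[The data]\label{h:data}
We assume $h\in L^2(V')\cap L^1(H)$, $\FF\in L^2(\WW')$, and
\begin{gather*}
L(\te_0)\in H,\quad J^*(L(\te_0))\in L^1(\Omega),\qquad \te_{s,0},\ \ell(\te_{s,0})\in\Hc,\quad f(\te_{s,0})\in\Vc,\\
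\uu_0\in\WW,\quad\varphi(\uu_0)<\infty,\qquad \chi_0\in D(A),\quad\widehat\beta(\chi_0)\in L^1_\Gamma .
\end{gather*}
\end{hypothesis}

\begin{hypothesis}[The missing conditions]\label{h:extra}\leavevmode
\begin{itemize}
\item[(a)] There is $\xi_0\in\Hc$ with $\xi_0\in\beta(\chi_0)$ a.e.
\item[(b)] Either $\nu>2$, or $\fc$ is constant.
\item[(c)] $D(\ell)\subset D(L)$, and $|L|\le C(|\ell|+e^{C|f|})$ on $D(\ell)$ for some $C>0$.
\end{itemize}
\end{hypothesis}

\begin{remark}\label{r:extra}
Condition (a) is implied by the conclusion of the theorem (Example~\ref{ex:a}), so it costs no generality. It is automatic for $\beta=\partial I_{[0,1]}$. In \cite{BBR} it is needed to bound the initial value of $\xi$ in the Seventh estimate.

Condition (b) is needed in \cite{BBR} for H\"older's inequality in the term $I_6$ of the same estimate. The theorem is false for every $\nu<2$ (Example~\ref{ex:b}). We do not decide the endpoint $\nu=2$.

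Condition (c) controls the boundary terms in the Second estimate of \cite{BBR}. It holds whenever $L=\ell$. Since $\ell'+f'\ge2$, it also holds for every $\ell$ if $L$ is Lipschitz on $\R$. Of the four pairs formed from the logarithm and the identity, it excludes only $(L,\ell)=(\ln,\mathrm{id})$, for which there may be no solution at all (Example~\ref{ex:c}). We do not claim that the growth rate in (c) is optimal.
\end{remark}

\subsection{Variational formulation of the problem and main result}

\begin{problem}\label{P}
Find $(\te,\ts,\uu,\chi,\ee,\mm,\xi,\zeta)$ such that
\begin{gather*}
\te\in L^2(V)\cap L^\infty(L^1(\Omega)),\qquad g(\te)\in L^2(V),\qquad L(\te)\in L^\infty(H)\cap H^1(V'),\\
\ts,\ f(\ts)\in L^2(\Vc),\qquad \ell(\ts)\in L^\infty(\Hc)\cap H^1(\Vc'),\qquad \uu\in H^1(\WW),\qquad \ee\in L^2(\YY'),\\
\chi\in L^2(H^2(\Gamma))\cap L^\infty(\Vc)\cap H^1(\Hc),\qquad \mm\in L^2(\Hc^3),\qquad \xi,\zeta\in L^2(\Hc),
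\end{gather*}
the functions $L(\te),\ell(\ts),\uu,\chi$ have initial values $L(\te_0),\ell(\te_{s,0}),\uu_0,\chi_0$, and, with $d,Q$ as in \eqref{Q}, a.e.\ in $(0,T)$ and for all $v\in V$, $\vv\in\WW$,
\begin{subequations}\label{sys}
\begin{gather}
\langle\dt L(\te),v\rangle+(\nabla g(\te),\nabla v)+(Q,v)_\Gamma=(\dive\dt\uu,v)+\langle h,v\rangle,\label{s1}\\
\dt\ell(\ts)+Af(\ts)=\dt\lambda(\chi)+Q\quad\text{in }\Vc',\label{s2}\\
b(\dt\uu,\vv)+a(\uu,\vv)+(\te,\dive\vv)+\langle\ee,\vv\rangle+(\chi\uu+\fc(d)\mm,\vv)_\Gamma=\langle\FF,\vv\rangle,\label{s3}\\
\dt\chi+\zeta+A\chi+\xi=-\gamma'(\chi)-\lambda'(\chi)\ts-\tfrac12|\uu|^2,\label{s4}\\
\ee\in\partial\varphi(\uu),\qquad \mm\in|\Reg(\ee)|\,\partial\Psi(\dt\uu),\qquad \xi\in\beta(\chi),\qquad \zeta\in\rho(\dt\chi).\label{s5}
\end{gather}
\end{subequations}
\end{problem}

The functions $L(\te)$ and $\ell(\ts)$ are weakly continuous in time with values in $H$ and $\Hc$, and this defines $\te(t)$ and $\ts(t)$ for every $t$. We put $\cB(\chi)=\int_\Gamma(\frac12|\nabla\chi|^2+\widehat\beta(\chi))$ and
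\begin{align*}
\cE&=\int_\Omega J^*(L(\te))+\int_\Gamma\Big(j^*(\ell(\ts))+\tfrac12\chi|\uu|^2+\gamma(\chi)\Big)+\tfrac12a(\uu,\uu)+\varphi(\uu)+\cB(\chi),\\
\mathcal D&=\int_\Omega g'(\te)|\nabla\te|^2+b(\dt\uu,\dt\uu)+\int_\Gamma\Big(f'(\ts)|\nabla\ts|^2+Qd+\fc(d)|\Reg(\ee)|\Psi(\dt\uu)+|\dt\chi|^2+\zeta\dt\chi\Big).
\end{align*}

\begin{definition}
An \emph{energy solution} is a solution of Problem~\ref{P} such that
\begin{equation}\label{energy}
\cE(t)+\int_s^t\mathcal D\le\cE(s)+\int_s^t\big(\langle h,\te\rangle+\langle\FF,\dt\uu\rangle\big)
\end{equation}
for almost all $s\le t$, and for $s=0$.
\end{definition}

This is the inequality of \cite{BBR}, once its misprints (leftover indices $\eps$ and limits of integration) are corrected.

\begin{theorem}\label{main}
Under Hypotheses \ref{h:L}--\ref{h:extra}, Problem~\ref{P} has an energy solution on $(0,T)$ such that
\begin{gather*}
\te\in\mathrm{BV}([0,T];W^{1,q}(\Omega)')\ \text{ for every }q>3,\qquad \ts\in H^1(\Hc),\qquad f(\ts)\in L^\infty(\Vc),\\
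\chi\in L^\infty(H^2(\Gamma))\cap H^1(\Vc)\cap W^{1,\infty}(\Hc),\qquad \xi,\zeta\in L^\infty(\Hc).
\end{gather*}
Moreover, $\te\in C([0,T];L^1(\Omega))$, and \eqref{energy} is an equality for all $0\le s\le t\le T$.
\end{theorem}

\head{Outline of the proof.}
We solve a discrete problem $(P_N)$, first with a prescribed friction weight and then with the correct one. Three further estimates allow us to let $N\to\infty$. Proposition~\ref{p:all} then gives the energy identity and the time regularity of $\te$. Constants $c,C>0$ never depend on $N$ or on the time index.

\section{\bf Approximation}\label{s:app}

We begin with two observations. First, adding $r^2+C$ to $\widehat\beta$ and subtracting it from $\gamma$ changes neither the hypotheses nor the conclusions. We may thus assume $\cB(\chi)\ge\frac12\|\chi\|_{\Vc}^2$. By Jensen's inequality, (T3) applies to $A$ and $\int_\Gamma\widehat\beta$. Hence, in $\Hc$,
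\begin{equation}\label{sum}
\partial\cB=A+\beta,\qquad \|A\chi\|_\Gamma\le\|A\chi+\xi\|_\Gamma\quad\text{for }\chi\in D(A),\ \xi\in\beta(\chi).
\end{equation}

Second, let $P$ be the orthogonal projection of $\R^3$ onto the orthogonal complement of the range of $\partial\Psi$. The gradients of the Moreau envelopes of $\Phi$ take values in the range of $\partial\Phi$. The envelopes are therefore invariant under $P$, and so is their limit $\Phi$. Consequently,
\begin{equation}\label{proj}
\langle\ee,\vv\rangle=\langle\ee,P\vv\rangle\quad\text{if }\ee\in\partial\varphi(\uu),\qquad\qquad \zz\cdot P\vv=0\quad\text{if }\zz\in\partial\Psi(\mathbf w).
\end{equation}
We also recall that the range of $\partial\Psi$ is bounded, and that $\zz\cdot\mathbf w=\Psi(\mathbf w)$ for $\zz\in\partial\Psi(\mathbf w)$.

\subsection{The approximate problem}
Since $0<1/L'(r)\le C(1+|r|)$, the function $L$ is unbounded at an infinite end of $D(L)$. By maximality it is unbounded at a finite end too. Thus $L$, and likewise $\ell$, is an increasing bijection onto $\R$. The compact intervals $I_N=\{|L|\le N\}$ and $I_N^s=\{|\ell|\le N\}$ exhaust $D(L)$ and $D(\ell)$.

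Let $L_N=L$ on $I_N$, let $\ell_N=\ell$ and $f_N=f$ on $I^s_N$, and continue all three functions to $\R$ with slope one. They are bi-Lipschitz and piecewise $C^1$. Let $\TN$ be the truncation at $\pm N$, and put
\[
E_N(r)=\int_0^rsL_N'(s)\dd s,\quad E_N^s(r)=\int_0^rs\ell_N'(s)\dd s,\quad
\te^0=L^{-1}(\TN L(\te_0)),\quad \ts^0=\ell^{-1}(\TN\ell(\te_{s,0})).
\]

\begin{lemma}\label{l:trunc}
We have $\ell_N'f_N'=1$ a.e., and
\begin{gather}
L_N'(r),\ \ell_N'(r)\ge\frac c{1+|r|},\qquad E_N(r),\ E^s_N(r)\ge c|r|-C,\label{t1}\\
|f_N(r)|\le C(1+r^2),\qquad f_N'(r)^2\le C(1+|f_N(r)|),\label{t2}\\
|L_N(r)|\le C\big(|r|+|\ell_N(r)|+e^{C|f_N(r)|}\big),\label{t3}\\
\int_\Omega E_N(\te^0)+\int_\Gamma E_N^s(\ts^0)+\|\ts^0\|_\Gamma+\|f_N(\ts^0)\|_{\Vc}\le C.\label{t4}
\end{gather}
\end{lemma}

\begin{proof}
The linear growth of $1/L'$ and $1/\ell'$ gives \eqref{t1} and the first part of \eqref{t2}. For the second part, integrate $|((f')^2)'|\le Cf'$ from a fixed point of $D(\ell)$.

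If $\pi r$ is the point of $I_N$ nearest to $r$, then $|L_N(r)|\le|L(\pi r)|+|r|+C$. For $r\in I^s_N$ we use $|L(\pi r)|\le|L(r)|$ and Hypothesis~\ref{h:extra}(c). For $r\notin I_N^s$ we use $|L(\pi r)|\le N\le|\ell_N(r)|$. This proves \eqref{t3}.

On $I_N$ the functions $E_N$ and $J^*\circ L\ge0$ have the same derivative, and $E_N(\pi0)=\frac12(\pi0)^2\le C$. By convexity, $E_N(\te^0)\le C+J^*(\TN L(\te_0))\le C+J^*(0)+J^*(L(\te_0))$. The same holds on $\Gamma$, where $j^*(\ell(\te_{s,0}))=\te_{s,0}\ell(\te_{s,0})-j(\te_{s,0})$ is integrable since $j$ has a minimum. Finally, $\ts^0$ and $f_N(\ts^0)$ are the projections of $\te_{s,0}$ and $f(\te_{s,0})$ onto the increasing intervals $I_N^s$ and $f(I_N^s)$.
\end{proof}

We now choose the time step. Take $K=K_N\ge1$ with $1/K\le L_N',\ell_N'\le K$. By Ehrling's lemma there is $\Lambda=\Lambda_N\ge N$ such that
\begin{equation}\label{ehr}
NK\|v\|_{L^1_\Gamma}\le\|\nabla v\|+\Lambda\|v\|\qquad\text{for all }v\in V.
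\end{equation}
Fix an integer $M=M_N$ for which $\tau=T/M$ satisfies
\begin{equation}\label{tau}
\tau K\Lambda^2\le1 .
\end{equation}
We write $\delta x^n=(x^n-x^{n-1})/\tau$. A sequence $(x^n)$ is identified with the step function $x$ equal to $x^n$ on $((n-1)\tau,n\tau]$. The function $x^-$ equals $x^{n-1}$ there, and $\widehat x$ is the affine interpolant, so that $\dt\widehat x=\delta x$. The means of $h$ and $\FF$ over these intervals are $h^n$ and $\FF^n$. We denote by $\rho_N$ the Yosida approximation of $\rho$ with parameter $1/N$. It is Lipschitz and nondecreasing, and $\rho_N(0)=0$.

\begin{problem}[$P_N$]
Let $R^1,\dots,R^M\in L^{2+\nu}_\Gamma$ be nonnegative. Start from $\te^0$, $\ts^0$, $\uu^0=\uu_0$, $\chi^0=\chi_0$, and put
\begin{gather*}
d^0=0,\qquad d^n=\te^n-\ts^n\ \ (n\ge1),\qquad G^n=-\gamma'(\chi^n)-\lambda'(\chi^n)\ts^n-\tfrac12|\uu^n|^2,\qquad \kappa^n=\fc(d^{n-1})R^n,\\
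Q^n=\TN\big(k(\chi^n)d^{n-1}+\fc'(d^{n-1})R^n\Psi(\delta\uu^n)\big),\qquad S^n=\lambda'(\chi^{n-1})\delta\chi^n+Q^n .
\end{gather*}
For $n=1,\dots,M$ find, in this order, $\chi^n\in D(A)$, $\uu^n\in\WW$, $\te^n\in V$ and $\ts^n\in\Vc$ such that, for all $\vv\in\WW$ and $v\in V$,
\begin{subequations}
\begin{gather}
\delta\chi^n+\rho_N(\delta\chi^n)+A\chi^n+\xi^n=G^{n-1},\label{d1}\\
b(\delta\uu^n,\vv)+a(\uu^n,\vv)+(\te^{n-1},\dive\vv)+\langle\ee^n,\vv\rangle+(\chi^n\uu^n+\kappa^n\zz^n,\vv)_\Gamma=\langle\FF^n,\vv\rangle,\label{d2}\\
(\delta L_N(\te^n),v)+(\nabla g(\te^n),\nabla v)+(Q^n,v)_\Gamma=(\dive\delta\uu^n+h^n,v),\label{d3}\\
\delta\ell_N(\ts^n)+Af_N(\ts^n)=S^n,\label{d4}
\end{gather}
\end{subequations}
with $\xi^n\in\beta(\chi^n)$, $\ee^n\in\partial\varphi(\uu^n)$ and $\zz^n\in\partial\Psi(\delta\uu^n)$.
\end{problem}

Since $\fc'(0)=0$, we have
\begin{equation}\label{sign}
Q^nd^{n-1}\ge0,\qquad Q^n=0\ \text{ where }d^{n-1}=0 .
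\end{equation}
In particular $Q^1=0$, and no trace of $\te^0$ is ever needed.

\subsection{Global existence of approximate solutions}

\begin{lemma}\label{l:solv}
For each $R=(R^n)$, Problem $(P_N)$ has a solution. The components $\chi^n,\uu^n,\te^n,\ts^n,\ee^n$ are unique, and $\ee^n\in\YY'$ depends continuously on $R\in(L^{2+\nu}_\Gamma)^M$.
\end{lemma}

\begin{proof}
Each equation characterizes the minimizer of a strongly convex, lower semicontinuous functional. For \eqref{d1}, by \eqref{sum}, this is
\[
\Vc\ni\chi\mapsto\cB(\chi)+\tau\int_\Gamma\varpi\Big(\frac{\chi-\chi^{n-1}}\tau\Big)-(G^{n-1},\chi)_\Gamma,\qquad\text{where }\varpi'=\mathrm{id}+\rho_N .
\]
It follows that $\chi^n\ge0$. For \eqref{d2} the functional on $\WW$ is
\[
\tfrac1{2\tau}b(\uu-\uu^{n-1},\uu-\uu^{n-1})+\tfrac12a(\uu,\uu)+\varphi(\uu)+\int_\Gamma\Big(\tfrac12\chi^n|\uu|^2+\kappa^n\Psi(\uu-\uu^{n-1})\Big)+(\te^{n-1},\dive\uu)-\langle\FF^n,\uu\rangle .
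\]
All terms but $\varphi$ are continuous, so the sum rule for subdifferentials applies. The trace maps $\WW$ onto $\YY$, so the resulting subgradient of $\varphi$ lies in $\YY'$. In \eqref{d3} and \eqref{d4} take $g(\te^n)\in V$ and $f_N(\ts^n)\in\Vc$ as unknowns, and note that $L_N\circ g^{-1}$ and $\ell_N\circ f_N^{-1}$ are increasing and bi-Lipschitz.

Testing \eqref{d2} by $P\vv$ and using \eqref{proj}, we find
\begin{equation}\label{eta}
\langle\ee^n,\vv\rangle=\langle\FF^n,P\vv\rangle-b(\delta\uu^n,P\vv)-a(\uu^n,P\vv)-(\te^{n-1},\dive P\vv)-(\chi^n\uu^n,P\vv)_\Gamma .
\end{equation}
It remains to show that the minimizers depend continuously on $R$. Suppose this is known up to a given equation, and let $R$ converge. Then the data of that equation converge, with $G^{n-1}$ and $Q^n$ converging in $\Hc$ and $\kappa^n$ in $L_\Gamma^{4/3}$. So the functional is perturbed by terms that tend to zero uniformly on bounded sets. By strong convexity of the limit functional, the perturbed one is eventually larger on any given sphere about the limit minimizer than at its centre. Being convex, it has its minimizer inside that sphere.
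\end{proof}

The next bounds do not depend on $R$. They include control of the quantities
\[
\omega_n=\Lambda\big(\|\te^n-\te^{n-1}\|^2+\|\ts^n-\ts^{n-1}\|_\Gamma^2\big)^{1/2},\qquad
B_n=NK\|\te^n-\te^{n-1}\|_{L^1_\Gamma}\ \ (n\ge2),\qquad B_1=0,
\]
which measure the error made by the explicit couplings.

\begin{lemma}[Energy estimate]\label{l:en}
For all large $N$, and with $C$ independent of $R$,
\begin{gather*}
\|\te\|_{L^\infty(L^1(\Omega))\cap L^2(V)}+\|\ts\|_{L^\infty(L^1_\Gamma)}+\|\delta\uu\|_{L^2(\WW)}+\|\varphi(\uu)\|_{L^\infty(0,T)}+\|\chi\|_{L^\infty(\Vc)}+\|\delta\chi\|_{L^2(\Hc)}\le C,\\
\tau\sum_n(\omega_n^2+B_n)\le C,\qquad \|\ee\|_{L^2(\YY')}\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Put
\[
\cE^n=1+\int_\Omega E_N(\te^n)+\int_\Gamma\Big(E_N^s(\ts^n)+\tfrac12\chi^n|\uu^n|^2\Big)+\tfrac12a(\uu^n,\uu^n)+\varphi(\uu^n)+\cB(\chi^n).
\]
All terms are nonnegative, and $\cE^0\le C$ by \eqref{t4}. Test \eqref{d1}--\eqref{d4} by $\delta\chi^n,\delta\uu^n,\te^n,\ts^n$ and add. We use convexity, the inequality
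\[
(L_N(r)-L_N(r'))\,r\ge E_N(r)-E_N(r')+\tfrac1{2K}(r-r')^2
\]
and its analogue for $\ell_N$. Since $\chi^n\ge0$, we also have
\[
\chi^n\uu^n\cdot\delta\uu^n+\tfrac12|\uu^{n-1}|^2\delta\chi^n\ge\delta\big(\tfrac12\chi^n|\uu^n|^2\big).
\]
The terms containing $\rho_N$, $\kappa^n$ and $Af_N$ are nonnegative. By \eqref{tau} and \eqref{sign} we obtain
\begin{equation}\label{den}
\delta\cE^n+\tfrac12\omega_n^2+c\big(\|\nabla\te^n\|^2+\|\delta\uu^n\|_\WW^2+\|\delta\chi^n\|_\Gamma^2\big)
\le\langle h^n,\te^n\rangle+\langle\FF^n,\delta\uu^n\rangle-(\gamma'(\chi^{n-1}),\delta\chi^n)_\Gamma+e_n,
\end{equation}
where
\[
e_n=(\dive\delta\uu^n,\te^n-\te^{n-1})+(\lambda'(\chi^{n-1})\delta\chi^n,\ts^n-\ts^{n-1})_\Gamma-(Q^n,d^n-d^{n-1})_\Gamma .
\]
From $|Q^n|\le N\le\Lambda$, $Q^1=0$ and \eqref{ehr} we get
\[
|e_n|\le\tfrac CN\big(\|\delta\uu^n\|_\WW+\|\delta\chi^n\|_\Gamma\big)\omega_n+C\omega_n+B_n,\qquad
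B_n\le\|\nabla\te^n\|+\|\nabla\te^{n-1}\|+\omega_n\quad(n\ge2).
\]
Moreover, by \eqref{t1},
\[
\langle h^n,\te^n\rangle\le C\|h^n\|_{V'}(\|\nabla\te^n\|+\cE^n),\qquad \|\gamma'(\chi^{n-1})\|_\Gamma^2\le C\cE^{n-1}.
\]
Sum \eqref{den} over $n\le m$ and apply Young's inequality. For large $N$,
\[
\cE^m+c\tau\sum_{n\le m}\big(\omega_n^2+\|\nabla\te^n\|^2+\|\delta\uu^n\|_\WW^2+\|\delta\chi^n\|_\Gamma^2\big)\le C+C\tau\sum_{n\le m}\big(\|h^n\|_{V'}\cE^n+\cE^{n-1}\big).
\]
Since $\tau\|h^n\|_{V'}\le\sqrt\tau\|h\|_{L^2(V')}$ is small, the discrete Gronwall lemma gives all the bounds but the last. In particular,
\begin{equation}\label{lag}
\|\te-\te^-\|_{L^2(H)}+\|\ts-\ts^-\|_{L^2(\Hc)}\le C/N .
\end{equation}
The bound on $\ee$ now follows from \eqref{eta}.
\end{proof}

\begin{proposition}\label{p:fix}
For all large $N$ there is $R$ such that the solution of $(P_N)$ satisfies
\begin{equation}\label{fix}
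R^n=\frac1\tau\int_{(n-1)\tau}^{n\tau}|\Reg(\ee)|\dd t\qquad(n=1,\dots,M).
\end{equation}
Moreover, $\|R\|_{L^\infty(L^{2+\nu}_\Gamma)}\le C$.
\end{proposition}

\begin{proof}
The right-hand side defines a continuous map of the nonnegative cone of $(L^{2+\nu}_\Gamma)^M$ into itself. By Lemma~\ref{l:en}, $\ee$ stays in a fixed ball of $L^2(\YY')$, whose image under $\Reg$ is compact. This gives the bound, and Schauder's theorem gives a fixed point.
\end{proof}

No causality of $\Reg$ is needed, because the fixed point is taken over all of $(0,T)$ at once.

\section{\bf Uniform a priori estimates}\label{s:est}

From now on we work with the solution given by Proposition~\ref{p:fix}. We use the following fact three times. If $x^n$ are vectors in a Hilbert space and $D_n,\alpha_n,c_n\ge0$, then summation and Young's inequality show that
\begin{equation}\label{sumlem}
\begin{gathered}
(x^n-x^{n-1},x^n)+D_n\le\alpha_n\|x^n\|+c_n\quad\text{for all }n\\
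\Longrightarrow\quad \max_n\|x^n\|+\Big(\sum D_n\Big)^{1/2}\le C\Big(\|x^0\|+\sum\alpha_n+\Big(\sum c_n\Big)^{1/2}\Big).
\end{gathered}
\end{equation}

\head{First a priori estimate: the surface entropy.}
If $\nu>2$, fix $p\in(2,3]$ with $\frac1p\ge\frac14+\frac1{2+\nu}$. If $\fc$ is constant, take $p=3$. This is our only use of Hypothesis~\ref{h:extra}(b). Since $k(\chi)$ is bounded in $L^\infty(L^{12}_\Gamma)$, H\"older's inequality gives
\[
\|Q\|_{L^2(L^p_\Gamma)}\le C\big(1+\|\ts\|_{L^2(L^4_\Gamma)}\big).
\]
Test \eqref{d4} by $\tau\ell_N(\ts^n)$. As $\nabla f_N(\ts^n)\cdot\nabla\ell_N(\ts^n)=|\nabla\ts^n|^2$, \eqref{sumlem} yields
\[
\|\ell_N(\ts)\|_{L^\infty(\Hc)}+\|\nabla\ts\|_{L^2(\Hc)}\le C\big(1+\|S\|_{L^1(\Hc)}\big)\le C\big(1+\|\ts\|_{L^2(L^4_\Gamma)}\big).
\]
By Ehrling's lemma and the $L^1$ bound, $\|\ts\|_{L^2(L^4_\Gamma)}\le\eps\|\nabla\ts\|_{L^2(\Hc)}+C_\eps$. Therefore
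\begin{equation}\label{est1}
\|\ell_N(\ts)\|_{L^\infty(\Hc)}+\|\ts\|_{L^2(\Vc)}+\|Q\|_{L^2(L^p_\Gamma)}\le C .
\end{equation}

\head{Second a priori estimate: regularity on the surface.}
Write $f^n=f_N(\ts^n)$ and
\[
X=\|\delta\chi\|_{L^2(\Vc)},\qquad Z=\|\delta\ts\|_{L^2(\Hc)}+\max_{n\ge0}\|f^n\|_{\Vc}.
\]
We show that each of these numbers is controlled by the other, with a sublinear result. By \eqref{GN} and Lemma~\ref{l:en},
\begin{equation}\label{interp}
\|\delta\chi\|_{L^2(L^3_\Gamma)}\le CX^{1/3},\qquad \|\delta\chi\|_{L^2(L^4_\Gamma)}\le CX^{1/2}.
\end{equation}

By \eqref{t2}, $\int_\Gamma|f^n|^{1/2}\le C$. H\"older's inequality gives $\|f^n\|_{L^1_\Gamma}\le C\|f^n\|_\Gamma^{2/3}$, and hence $\|f^n\|_{\Vc}\le C(1+\|\nabla f^n\|_\Gamma)$. The Cauchy--Schwarz inequality with $\ell_N'f_N'=1$, and \eqref{t2} with the monotonicity of $f_N$, give
\[
\delta\ell_N(\ts^n)\,\delta f^n\ge|\delta\ts^n|^2,\qquad |\delta f^n|\le C\big(1+|f^n|+|f^{n-1}|\big)^{1/2}|\delta\ts^n| .
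\]
Test \eqref{d4} by $\tau\,\delta f^n$ and sum. Using \eqref{t4} and $\Vc\subset L^{p/(p-2)}_\Gamma$, we get
\[
Z^2\le C+C\|S\|_{L^2(L^p_\Gamma)}(1+Z)^{3/2}.
\]
By \eqref{est1} and \eqref{interp}, this implies
\begin{equation}\label{Z}
Z\le C\big(1+\|S\|_{L^2(L^p_\Gamma)}^2\big)\le C(1+X^{2/3}).
\end{equation}

Next, put $y^n=\delta\chi^n+\rho_N(\delta\chi^n)\in\Vc$ for $n\ge1$. With $\xi^0=\xi_0$ from Hypothesis~\ref{h:extra}(a), put $G^{-1}=G^0$ and $y^0=G^0-A\chi_0-\xi_0$. Both $G^0$ and $y^0$ are bounded in $\Hc$. Subtracting consecutive equations \eqref{d1} gives
\[
y^n-y^{n-1}+\tau A\delta\chi^n+\xi^n-\xi^{n-1}=G^{n-1}-G^{n-2}\qquad(n\ge1).
\]
Test this by $y^n$. We have $\nabla\delta\chi^n\cdot\nabla y^n\ge|\nabla\delta\chi^n|^2$. Also $(\xi^n-\xi^{n-1})y^n\ge0$, since $y^n$ has the sign of $\chi^n-\chi^{n-1}$ and vanishes with it. So \eqref{sumlem} gives
\[
\|y\|_{L^\infty(\Hc)}+X\le C\big(1+\|\delta G\|_{L^1(\Hc)}\big).
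\]
Pointwise, $|\delta G|\le C\big((1+|\ts|)|\delta\chi|+|\delta\ts|+(|\uu|+|\uu^-|)|\delta\uu|\big)$. By \eqref{est1}--\eqref{Z},
\[
\|\delta G\|_{L^1(\Hc)}\le C(1+X^{1/2}+Z)\le C(1+X^{2/3}).
\]
Hence $X$ and $Z$ are bounded, and $y$ and $G^-$ are bounded in $L^\infty(\Hc)$. The two summands of $y$ have the same sign, so each is bounded. By \eqref{sum}, the same is true of the two summands of $A\chi+\xi=G^--y$. Altogether,
\begin{equation}\label{est2}
\begin{gathered}
\|\delta\ts\|_{L^2(\Hc)}+\|f_N(\ts)\|_{L^\infty(\Vc)}+\|\chi\|_{L^\infty(H^2(\Gamma))}+\|\delta\chi\|_{L^2(\Vc)\cap L^\infty(\Hc)}\le C,\\
\|\xi\|_{L^\infty(\Hc)}+\|\rho_N(\delta\chi)\|_{L^\infty(\Hc)}\le C .
\end{gathered}
\end{equation}

\head{Third a priori estimate: the bulk entropy.}
By \eqref{t3}, \eqref{est1}, \eqref{est2} and exponential integrability, $\|L_N(\ts^n)\|_\Gamma\le C$. For $n\ge2$, the definition of $B_n$ and then \eqref{sign} give
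\[
-(Q^n,L_N(\te^n))_\Gamma\le B_n-(Q^n,L_N(\te^{n-1}))_\Gamma\le B_n-(Q^n,L_N(\ts^{n-1}))_\Gamma\le B_n+C\|Q^n\|_\Gamma .
\]
For $n=1$ the left-hand side vanishes. Test \eqref{d3} by $\tau L_N(\te^n)$ and apply \eqref{sumlem} with
\[
\alpha_n=\tau\|\dive\delta\uu^n+h^n\|,\qquad c_n=\tau(B_n+C\|Q^n\|_\Gamma).
\]
Together with a comparison in \eqref{d3} and \eqref{d4}, this gives
\begin{equation}\label{est3}
\|L_N(\te)\|_{L^\infty(H)}+\|\delta L_N(\te)\|_{L^2(V')}+\|\delta\ell_N(\ts)\|_{L^2(\Vc')}\le C .
\end{equation}

\section{\bf Passage to the limit and proof of Theorem \ref{main}}\label{s:lim}

\subsection{Existence}
We now attach the index $N$ to the discrete solutions, and pass to subsequences without comment. Fix $\sigma\in(2,4)$ with $\frac2\sigma+\frac1{2+\nu}=1$, and let $\sigma'$ be the conjugate exponent.

\head{Compactness.}
Let $w_N=L_N(\te_N)$. By \eqref{t1}, the $L^1$ bound and the Cauchy--Schwarz inequality,
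\[
\|\te_N(t+\eps)-\te_N(t)\|_{L^1(\Omega)}^2\le C\big(w_N(t+\eps)-w_N(t),\,\te_N(t+\eps)-\te_N(t)\big).
\]
By \eqref{est3}, $\|w_N(t+\eps)-w_N(t)\|_{V'}\le C(\eps+\tau_N)^{1/2}$. The integral of the left-hand side over $(0,T-\eps)$ is therefore at most $C(\eps+\tau_N)^{1/2}$. It tends to zero with $\eps$ for each $N$, and $\tau_N\to0$, so it does so uniformly in $N$.

By (T4), $\te_N$ is relatively compact in $L^2(H^r(\Omega))$ for $r<1$. The same argument applies to $\te_{s,N}$ on $\Gamma$. With \eqref{lag}, the trace theorem and continuity of translations, we obtain
\[
\te_N,\te_N^-\to\te\ \text{ in }L^2(H),\qquad \te_{s,N},\te_{s,N}^-\to\ts\ \text{ in }L^2(\Hc),\qquad d_N^-\to d=\te-\ts\ \text{ in }L^2(L^\sigma_\Gamma),
\]
and almost everywhere.

At a point where $\te\in D(L)$ we have $w_N\to L(\te)$. At any other point $|w_N|\to\infty$, because $\te_N$ eventually leaves each $I_m$. By \eqref{est3} and Fatou's lemma, the second case occurs only on a null set. Hence $w_N\to L(\te)$ a.e.\ and weakly$^*$ in $L^\infty(H)$. Since $w_N-\widehat w_N\to0$ in $L^2(V')$, also $\widehat w_N\wto L(\te)$ in $H^1(V')$, and the initial value of $L(\te)$ is $\lim\TN L(\te_0)=L(\te_0)$. The same holds for $\ell(\ts)$. Almost everywhere convergence also identifies the weak limits of $g(\te_N)$ in $L^2(V)$ and of $f_N(\te_{s,N})$ in $L^2(\Vc)$ as $g(\te)$ and $f(\ts)$.

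Let $\uu,\chi,\ee,\zz,\xi,\zeta$ be the weak or weak$^*$ limits of $\widehat\uu_N,\widehat\chi_N,\ee_N,\zz_N,\xi_N$ and $\zeta_N=\rho_N(\delta\chi_N)$, in the spaces in which these are bounded. By (T4), $\uu_N\to\uu$ in $L^\infty(L^\sigma_\Gamma)$, and $\chi_N,\chi_N^-\to\chi$ uniformly. The limits take the initial values and inherit all the bounds above. They thus have all the regularity in Problem~\ref{P} and Theorem~\ref{main}, except so far for the time regularity of $\te$.

By Hypothesis~\ref{h:fr} and \eqref{fix}, $R_N(t)\to|\Reg(\ee)(t)|$ in $L^{2+\nu}_\Gamma$ for a.a.\ $t$, with a uniform bound. Since $\fc$ is Lipschitz, dominated convergence gives
\[
\kappa_N\to\kappa:=\fc(d)|\Reg(\ee)|\quad\text{in }L^2(L^{\sigma'}_\Gamma).
\]

\head{Passage to the limit in the momentum equation.}
Equation \eqref{d2} can be written as
\begin{equation}\label{mom}
\int_0^T\Big(b(\delta\uu_N,\vv)+a(\uu_N,\vv)+\langle\ee_N,\vv\rangle+(\kappa_N\zz_N,\vv)_\Gamma\Big)=\int_0^T\langle\widetilde\FF_N,\vv\rangle\qquad(\vv\in L^2(\WW)),
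\end{equation}
where $\widetilde\FF_N$ collects the remaining terms and converges strongly in $L^2(\WW')$. In the limit we get \eqref{s3} with $\mm=|\Reg(\ee)|\zz$. The two inclusions are identified by two tests.

First take $\vv=\uu_N-\uu$. The friction term and the right-hand side tend to zero. The $b$-term has nonnegative lower limit, since it equals
\[
\tfrac12b\big(\widehat\uu_N(T)-\uu(T),\widehat\uu_N(T)-\uu(T)\big)+o(1).
\]
So has the $\ee_N$-term, which is at least $\int_0^T(\varphi(\uu_N)-\varphi(\uu))$; here $\int_0^T\varphi(\uu)<\infty$ by Lemma~\ref{l:en}. Coercivity of $a$ gives $\uu_N\to\uu$ in $L^2(\WW)$. Then $\ee\in\partial\varphi(\uu)$ by (T2).

Next take $\vv=\delta\uu_N-\dt\uu$. Now the $a$-term and the right-hand side tend to zero. By convexity, lower semicontinuity and (T1),
\begin{equation}\label{lsc}
\liminf\int_0^T\langle\ee_N,\delta\uu_N\rangle\ge\liminf\varphi(\widehat\uu_N(T))-\varphi(\uu_0)\ge\varphi(\uu(T))-\varphi(\uu_0)=\int_0^T\langle\ee,\dt\uu\rangle .
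\end{equation}
So the $\ee_N$-term has nonnegative lower limit. The friction term is at least
\[
\int_0^T\!\!\int_\Gamma\kappa_N\big(\Psi(\delta\uu_N)-\Psi(\dt\uu)\big)=\int_0^T\!\!\int_\Gamma\kappa\big(\Psi(\delta\uu_N)-\Psi(\dt\uu)\big)+o(1),
\]
whose lower limit is nonnegative too. Coercivity of $b$ gives
\begin{equation}\label{strong}
\delta\uu_N\to\dt\uu\quad\text{in }L^2(\WW),
\end{equation}
and then $\zz\in\partial\Psi(\dt\uu)$ by (T2).

\head{Passage to the limit in the temperature equations.}
By \eqref{strong} and the preceding convergences, $Q_N\to Q$ a.e. By \eqref{est1}, $Q_N\wto Q$ in $L^2(\Hc)$. Also $\lambda'(\chi_N^-)\delta\chi_N\wto\dt\lambda(\chi)$ in $L^2(\Hc)$. Every term of \eqref{d3} and \eqref{d4} now converges weakly, and we obtain \eqref{s1} and \eqref{s2}.

\head{Passage to the limit in the equation for $\chi$.}
By \eqref{strong}, $\uu_N^-\to\uu$ in $L^\infty(L^4_\Gamma)$. Hence $G_N^-$ converges strongly in $L^2(\Hc)$, and \eqref{s4} follows. By (T2), $\xi\in\beta(\chi)$.

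Test \eqref{d1} by $\delta\chi_N-\dt\chi$ and integrate in time. The right-hand side tends to zero, and the contribution of $\delta\chi_N$ has nonnegative lower limit. So has that of $A\chi_N+\xi_N$, by \eqref{lsc} with $\cB$ in place of $\varphi$. Therefore
\[
\limsup\int_0^T(\zeta_N,\delta\chi_N)_\Gamma\le\int_0^T(\zeta,\dt\chi)_\Gamma .
\]
Since $\zeta_N\in\rho(\delta\chi_N-\zeta_N/N)$, (T2) gives $\zeta\in\rho(\dt\chi)$. We have thus solved Problem~\ref{P}.

\subsection{The energy identity and the time regularity of $\te$}
We need the following well-known form of the chain rule.

\begin{lemma}\label{l:chain}
Let $\psi$ be proper, convex and lower semicontinuous on $H$. Let $w\in L^\infty(H)\cap H^1(V')$ and $v\in L^2(V)$ satisfy $v\in\partial\psi(w)$ a.e. Then
\[
\psi(w(t))\le\psi(w(0))+\int_0^t\langle\dt w,v\rangle\qquad\text{for a.a. }t.
\]
If $\psi=\int_\Omega J^*$, equality holds for every $t$. The same is true on $\Gamma$, with $j$ in place of $J$.
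\end{lemma}

\begin{proof}
For $x\in V'$ put $\widetilde\psi(x)=\sup_{y\in V}(\langle x,y\rangle-\psi^*(y))$. Then $\widetilde\psi\le\psi$ on $H$. For a.a.\ $t$ the supremum at $x=w(t)$ is attained at $y=v(t)$, so that $\widetilde\psi(w(t))=\psi(w(t))$ and $v(t)\in\partial\widetilde\psi(w(t))$. Now apply (T1) in $V'$.

If $\psi=\int_\Omega J^*$, then $\psi^*=\int_\Omega J$, and we claim that $\widetilde\psi=\psi$ on $H$. A measurable $y$ with values in $I_N$ is an a.e.\ limit of smooth functions with values in $I_N$, so it may be used in the supremum when $x\in H$. Take $y=L^{-1}(\TN x)$. Then $xy-J(y)$ increases to $J^*(x)$, and the claim follows.
\end{proof}

\begin{proposition}\label{p:all}
Under Hypotheses \ref{h:L}--\ref{h:data}, every solution of Problem~\ref{P} satisfies \eqref{energy} with equality for all $s\le t$. Moreover, $\te\in C([0,T];L^1(\Omega))\cap\mathrm{BV}([0,T];W^{1,q}(\Omega)')$ for every $q>3$.
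\end{proposition}

\begin{proof}
Test \eqref{s1}--\eqref{s4} by $\te,\ts,\dt\uu,\dt\chi$ and add. The terms $(\te,\dive\dt\uu)$ and $(\dt\lambda(\chi),\ts)_\Gamma$ cancel, and the adhesive terms combine to $\frac{\rm d}{{\rm d}t}\int_\Gamma\frac12\chi|\uu|^2$. Lemma~\ref{l:chain}, and (T1) for $\varphi$ and $\cB$, give the identity.

Let $w=L(\te)$. For continuity we use a strict convexity argument as in \cite{Vis}. If $t_n\to t$, then $w(t_n)\wto w(t)$ in $H$, and $\int_\Omega J^*(w(t_n))\to\int_\Omega J^*(w(t))$ by Lemma~\ref{l:chain}. By weak lower semicontinuity, the nonnegative functions
\[
\tfrac12J^*(w(t_n))+\tfrac12J^*(w(t))-J^*\big(\tfrac12w(t_n)+\tfrac12w(t)\big)
\]
tend to zero in $L^1(\Omega)$. As $J^*$ is strictly convex, $w(t_n)\to w(t)$ a.e.\ along a subsequence. Then $J^*(w(t_n))$ converges in $L^1(\Omega)$, and by \eqref{coerc} so does $\te(t_n)$, with limit $\te(t)$.

For the $\mathrm{BV}$ bound, recall that $1/L'$ is Lipschitz. The mean value theorem gives
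\[
\Big|r_2-r_1-\frac{L(r_2)-L(r_1)}{L'(r_1)}\Big|\le C(r_2-r_1)(L(r_2)-L(r_1))\qquad(r_1,r_2\in D(L)).
\]
If $q>3$ and $\|v\|_{W^{1,q}(\Omega)}\le1$, then $|v|\le C$ and $\|v/L'(\te(t))\|_V\le C(1+\|\te(t)\|_V)$. Taking $r_1=\te(t)$ and $r_2=\te(t+\eps)$, and integrating against $v$, we get for a.a.\ $t$
\[
\|\te(t+\eps)-\te(t)\|_{W^{1,q}(\Omega)'}\le C\|w(t+\eps)-w(t)\|_{V'}\big(1+\|\te(t)\|_V+\|\te(t+\eps)\|_V\big).
\]
Since $w\in H^1(V')$ and $\te\in L^2(V)$, the integral over $(0,T-\eps)$ is at most $C\eps$. The averages $\frac1\eps\int_t^{t+\eps}\te$ thus have variation at most $C$ in $W^{1,q}(\Omega)'$. They converge to the continuous function $\te$, which therefore has variation at most $C$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\appendix
\section{\bf None of the additional conditions can be omitted}

Each example below satisfies all the hypotheses of \cite{BBR} and two of the three parts of Hypothesis~\ref{h:extra}. Let $D$ be the unit disc. Unless stated otherwise, we take
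\begin{gather*}
\Omega=D\times(0,1),\quad \Gamma=D\times\{0\},\quad \Gamma_{\rm D}=D\times\{1\},\quad T=1,\quad
a(\uu,\vv)=b(\uu,\vv)=(\varepsilon(\uu),\varepsilon(\vv)),\\
L=\ell=f=g=\mathrm{id},\quad k=\lambda=\gamma=0,\quad\fc=1,\quad\Phi=0,\quad\Psi=|\cdot|,\quad\Reg=\mathbf 0,\quad
\widehat\beta=I_{[0,1]},\quad\widehat\rho=I_{(-\infty,0]},
\end{gather*}
and all data equal to zero. Since $\chi_0=0$, $\chi\ge0$ and $\dt\chi\le0$, every solution has $\chi\equiv0$. Also $\ee=\mathbf 0$.

\begin{example}[Condition (a)]\label{ex:a}
Let $\widehat\beta(r)=r\ln r$ for $r\ge0$, and $+\infty$ otherwise. Then $\widehat\beta(\chi_0)=0$ but $\beta(0)=\emptyset$, so Problem~\ref{P} has no solution.

In general, suppose a solution has $\xi\in L^\infty(\Hc)$. Choose $t_n\downarrow0$ such that $\xi(t_n)\in\beta(\chi(t_n))$ is bounded in $\Hc$. By (T2), any weak limit point belongs to $\beta(\chi_0)$. So (a) is necessary for the conclusion of the theorem.
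\end{example}

\begin{example}[Condition (b)]\label{ex:b}
Let $0<\nu<2$ and $\frac12<\alpha<\frac2{2+\nu}$. Then $R=|x|^{-\alpha}\in L^{2+\nu}_\Gamma$, and we let $\Reg$ be the constant map with value $R\mathbf e_1$. Let $\fc(0)=1$ and $\fc'=\mathsf T_1$. We construct data whose only solution has $\ts\notin H^1(\Hc)$.

\emph{Uniqueness.} Denote differences of two solutions by a tilde. Since $\fc'$ and $\partial\Psi$ are monotone and $|\fc'|\le1$, both $\widetilde Q\,\widetilde d$ and $(\fc(d_1)\mm_1-\fc(d_2)\mm_2)\cdot\dt\widetilde\uu$ are at least $-R|\widetilde d|\,|\dt\widetilde\uu|$. Test the differences of \eqref{s1}--\eqref{s3} by $\widetilde\te,\widetilde\te_s,\dt\widetilde\uu$. For some $\sigma<4$,
\[
\frac12\frac{\rm d}{{\rm d}t}\big(\|\widetilde\te\|^2+\|\widetilde\te_s\|_\Gamma^2+a(\widetilde\uu,\widetilde\uu)\big)+\|\nabla\widetilde\te\|^2+\|\nabla\widetilde\te_s\|_\Gamma^2+c\|\dt\widetilde\uu\|_\WW^2\le C\|\dt\widetilde\uu\|_\WW\|\widetilde d\|_{L^\sigma_\Gamma}.
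\]
The lemmas of Ehrling and Gronwall show that $(\te,\ts,\uu)$ is unique.

\emph{The displacement.} Take $0\le v\in C_c^\infty(\{\frac12<|x|<1\})$, not identically zero on $\Gamma$. For $n\ge1$ put $v_n(x)=2^{n(1-\alpha)}v(2^nx)$ and $\phi_n=Rv_n|_\Gamma\in C_c^\infty(D)$. By scaling, $\sum\|v_n\|_V^2<\infty$, while $\|\phi_n\|_\Gamma$ is a positive constant.

Take a nonzero $0\le\varsigma\in C_c^\infty(0,1)$ and numbers $0<\eps_n\le2^{-n}$, to be chosen below. The pulses $\varsigma_n(t)=\eps_n^{-2}\varsigma(\eps_n^{-4}(t-2^{-n}))$ have disjoint supports, and
\[
\|\varsigma_n\|_{L^2}=C,\qquad \|\varsigma_n\|_{L^1}=C\eps_n^2,\qquad \|\varsigma_n'\|_{L^2}=C\eps_n^{-4}.
\]
Define $\uu\in H^1(\WW)$ by $\uu(0)=\mathbf 0$ and $\dt\uu=\sum\varsigma_nv_n\mathbf e_1$. Then
\[
m:=R|\dt\uu|=\sum\varsigma_n\phi_n\in L^2(L^{4/3}_\Gamma)\setminus L^2(\Hc).
\]

\emph{The temperatures.} Take $\psi\in C_c^\infty([0,1))$ with $\psi(0)=0$ and $\psi'(0)=1$, and put
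\[
\te=2+\sum\varsigma_n(t)\,\phi_n(x_1,x_2)\,\eps_n^3\psi(x_3/\eps_n^3).
\]
The $n$-th term has norm at most $C_n\eps_n^{1/2}$ in $H^1(H)\cap L^2(V)\cap L^1(H^2(\Omega))$, where $C_n$ does not depend on $\eps_n$. Choose the $\eps_n$ so small that the series converges in this space and
\[
\sum\|\varsigma_n\|_{L^1}\big(\|\phi_n\|_{L^\infty_\Gamma}+\|A\phi_n\|_\Gamma\big)\le1 .
\]
Then $\te=2$ and $\partial_{\mathbf n}\te=-m$ on $\Gamma$, while $\partial_{\mathbf n}\te=0$ on the rest of $\partial\Omega$. The function $h:=\dt\te-\Delta\te-\dive\dt\uu$ lies in $L^1(H)$, and in $L^2(V')$ by Green's formula.

Let $\ts\in L^2(\Vc)\cap H^1(\Vc')$ solve $\dt\ts+A\ts=m$ with $\ts(0)=0$. Duhamel's formula gives $0\le\ts\le1$ and $\|A\ts\|_{L^\infty(\Hc)}\le1$. Thus $d\ge1$, $\fc'(d)=1$ and $Q=m$.

Put $\te_0=2$, $\mm=R\mathbf e_1$, $\chi=\zeta=0$, $\xi=-\frac12|\uu|^2$, and define $\FF\in L^2(\WW')$ by \eqref{s3}. This gives a solution of Problem~\ref{P}, and $\dt\ts=m-A\ts\notin L^2(\Hc)$.
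\end{example}

\begin{example}[Condition (c)]\label{ex:c}
Let $L=\ln$, $k=1$, $\te_0=1$, $\te_{s,0}=-\Theta$ and $b=\Theta^2a$, with a constant $\Theta\ge1$. We show that Problem~\ref{P} has no solution for large $\Theta$. Suppose it has one. The constants below do not depend on $\Theta$.

Since $\cE(0)\le C\Theta^2$, Proposition~\ref{p:all} gives $\|\dt\uu\|_{L^2(\WW)}\le C$. Test \eqref{s1} and \eqref{s2} by $1$, and put $y=\int_\Gamma\ts$. As $\te\ge0$, we have $y'\ge-y$, so $y(t)\ge-\pi\Theta e^{-t}$. Moreover $\frac{\rm d}{{\rm d}t}(\int_\Omega\ln\te+y)=\int_\Omega\dive\dt\uu$. Hence
\begin{equation}\label{up}
\int_\Omega\ln\te(t)\le C-\pi\Theta(1-e^{-t}).
\end{equation}

For a lower bound we compare $\te$ with $x_3$. Let $p_\eps(r)=\min\{1,r^+/\eps\}$ and $v=p_\eps(x_3-\te)\in L^2(V)$. Then $v=0$ on $\Gamma$, and $-v$ is the gradient at $w=\ln\te$ of the convex Lipschitz functional
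\[
\psi_\eps(w)=\int_\Omega\int_{w(x)}^\infty p_\eps(x_3-e^s)\dd s\dd x\qquad(w\in H).
\]
Since $\nabla\te\cdot\nabla v\le\partial_3v$ and $\int_\Omega\partial_3v\le\pi$, equation \eqref{s1} gives $\langle\dt w,-v\rangle\le\pi+\|\dive\dt\uu\|_{L^1(\Omega)}$. As $\psi_\eps(w(0))=0$, Lemma~\ref{l:chain} yields $\psi_\eps(w(t))\le C$ for a.a.\ $t$. Letting $\eps\downarrow0$, we find
\[
\int_\Omega(\ln x_3-\ln\te(t))^+\le C,\qquad\text{hence}\qquad\int_\Omega\ln\te(t)\ge-C .
\]
This contradicts \eqref{up} for large $\Theta$.

A related effect is known for entropy equations, where the logarithm of the temperature may have to be understood as a measure; see \cite{BCG}.
\end{example}

\end{document}
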